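# Two-sided Gaussian bounds for kinetic equations without confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin, Dolbeault, Mischler, Mouhot and Schmeiser proved that solutions of linear Fokker–Planck and scattering equations on $\mathbb R^d\times\mathbb R^d$ decay in $L^2$ at least as fast as solutions of the heat equation. We prove pointwise Gaussian bounds, from above and from below, for the fundamental solution at large times. The collision coefficients may be merely measurable in all variables. We also show that the heat rate is attained exactly when the mass is nonzero, and that solutions converge to a Gaussian profile when the coefficients are constant or periodic in $(t,x)$.

## 1. Introduction

### 1.1 Known results

Consider $\partial_tf+v\cdot\nabla_xf=\mathsf Lf$, where $\mathsf L$ is a Fokker–Planck or scattering operator with equilibrium $M(v)$. The main theorem of [BDMMS] is
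$$\|f(t)\|_{L^2(dx\,d\gamma_k)}\le C(1+t)^{-d/4}\big(\|f_0\|_{L^2(dx\,d\gamma_k)}+\|f_0\|_{L^2(d\gamma_k;L^1(dx))}\big),\quad d<k\le\infty,\tag{1}$$
where $d\gamma_k=\langle v\rangle^kdv$ and $d\gamma_\infty=M^{-1}dv$. The authors note that their Nash argument allows $x$-dependent coefficients. They check optimality for the explicitly solvable Fokker–Planck equation. The closest later results are the following.

- The $L^2$ upper bound was extended to slowly decaying equilibria in [BDLS, BDL]. For three model operators, [BMM] proves optimal $L^2$ and $L^\infty$ decay in a half-space.
- Cañizo, Mischler and Tassi [CMT] prove convergence to a self-similar profile, with rates, for BGK and Fokker–Planck type equations with explicit solution formulas. They leave open the problem of proving it under structural assumptions only.
- Gaddy [Ga] gives a large-time Gaussian *upper* bound for the Maxwellian Fokker–Planck equation with a variable matrix and a bounded potential.
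- For rough coefficients, two-sided bounds are known for short times or without friction [LPP, AIN, DN]. They concern the scaling $|x|\sim t^{3/2}$. Iterating short-time lower bounds loses a factor $e^{-Ct}$.

To my knowledge, Gaussian lower bounds in the diffusive regime $|x|\sim\sqrt t$, the analogue of those of Nash and Aronson [Na, Ar], were not known for either equation with rough coefficients. They are the main contribution of this paper.

### 1.2 Setting

Let $\mu$ be a centred probability measure on $\mathbb R^d$, not supported in a hyperplane, with $\int e^{c_0|v|^\beta}d\mu<\infty$ for some $c_0,\beta>0$. Put $m=dx\otimes\mu$ and $\bar h=\int h\,d\mu$. The norms $\|\cdot\|_p$ and the product $\langle\cdot,\cdot\rangle$ refer to $m$. We study
$$Th:=\partial_th+v\cdot\nabla_xh=Lh.\tag{2}$$
If $\mu=M\,dv$, then $h=f/M$. There are two cases, both with measurable coefficients.

**(S)** $Lh(v)=\int\sigma(t,x,v,v')\,(h(v')-h(v))\,d\mu(v')$, where $\Lambda^{-1}\le\sigma\le\Lambda$ and
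$$\int\big(\sigma(t,x,v,v')-\sigma(t,x,v',v)\big)\,d\mu(v')=0.$$

**(FP)** $Lh=M^{-1}\operatorname{div}_v(MA(t,x,v)\nabla_vh)$, where $A$ is symmetric and $\Lambda^{-1}\le A\le\Lambda$. Here $M$ is continuous and positive, and $\mu=M\,dv$ satisfies a Poincaré inequality.

The *Maxwellian case* is (FP) with $M=(2\pi)^{-d/2}e^{-|v|^2/2}$. Hypotheses (H1)–(H4) of [BDMMS] are a special case of ours, with $\beta=1$.

Let $P_{s,t}$ be the propagator of (2). Constants $c,C>0$ depend only on $d,\mu,\Lambda$ and the indicated parameters. Set $\theta=\beta/(1+\beta)$, except that $\theta=1$ if $\mu$ has compact support and $\theta=2$ in the Maxwellian case. Write
$$\tau=t-s,\qquad D=|x-y|,\qquad\Psi(D,\tau)=\min\{D^2/\tau,\ D^\theta\}.$$

### 1.3 Results

For $r\ge1$, let $\mathcal A_r(x)$ be the set of functions $0\le a\le1$ supported in $B_r(x)\times\mathbb R^d$ with $\int a\,dm\ge1/r$. The first theorem uses no smoothing and covers discrete velocities.

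**Theorem 1.** For $a\in\mathcal A_r(y)$ and $b\in\mathcal A_r(x)$, with constants depending on $r$,
$$\langle P_{s,t}a,b\rangle\le C(1+\tau)^{-d/2}e^{-c\Psi(D,1+\tau)}\qquad(\tau\ge0),\tag{3}$$
$$\langle P_{s,t}a,b\rangle\ge c\,\tau^{-d/2}e^{-CD^2/\tau}\qquad(\tau\ge C,\ D\le c\tau).\tag{4}$$

Below, kernels $\Gamma=\Gamma(t,x,v;s,y,w)$ are taken with respect to $m$. The corresponding kernel for $f$ is $M(v)\Gamma$.

**Theorem 2.** In case (FP), let $\log M$ be locally Lipschitz. Then $P_{s,t}$ has a kernel $\Gamma$.

(a) For $|v|,|w|\le K$ and $\tau\ge C$, $\Gamma$ satisfies the bounds in (3) and (4), with constants depending on $K$.

(b) In the Maxwellian case, for $\tau\ge C$ and all $x,y,v,w$,
$$\frac c{\tau^{d/2}}\exp\Big(-C\,\frac{D^2+|v|^2+|w|^2}\tau\Big)\le\Gamma\le\frac C{\tau^{d/2}}\exp\Big(\frac{-cD^2+|v|^2+|w|^2}\tau\Big).$$

**Theorem 3.** In case (S), suppose that for some $\kappa\in(0,1]$,
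$$\mu\{|v\cdot e-\lambda|\le\epsilon\}\le C\epsilon^\kappa\qquad(|e|=1,\ \lambda\in\mathbb R,\ \epsilon>0).\tag{5}$$
Then $P_{s,t}=P^{\rm sing}_{s,t}+P^{\rm reg}_{s,t}$. The operator $P^{\rm sing}_{s,t}$ is positive, with norm at most $Ce^{-c\tau}$ on every $L^p(m)$. The operator $P^{\rm reg}_{s,t}$ has a kernel satisfying, almost everywhere,
$$\Gamma\le\frac C{(1+\tau)^{d/2}}\exp\Big(-c\min\Big\{\Psi(D,1+\tau),\frac D{1+|v|+|w|}\Big\}\Big),$$
$$\Gamma\ge\frac c{\tau^{d/2}}\exp\Big(-C\,\frac{D^2+|v|^2+|w|^2}\tau\Big)\quad\text{if }\tau\ge C,\ D+|v|+|w|\le c\tau.$$

Condition (5) holds if $M\le Ce^{-c|v|^\beta}$, and for the uniform measure on a sphere when $d\ge2$.

In the next theorem, $\mathcal X$ is either $L^2(m)$ or, in case (S) with $0<M\le Ce^{-c|v|^\beta}$, the space with norm $\|Mh\|_{L^2(dx\,d\gamma_k)}$ for some $d<k<\infty$.

**Theorem 4.** Let $h_0\in L^1(m)\cap\mathcal X$, $h(t)=P_{0,t}h_0$ and $\mathfrak m=\int h_0\,dm$.

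(a) There is $\alpha=\alpha(d,\mu,\Lambda)>0$ such that, if $h_0$ is bounded, has bounded support in $x$, and $\mathfrak m=0$, then $\|h(t)\|_1+t^{d/4}\|h(t)\|_2=O(t^{-\alpha})$.

(b) We have $\|h(t)\|_{\mathcal X}\le C(1+t)^{-d/4}\|h_0\|_1+Ce^{-ct}\|h_0\|_{\mathcal X}$, and
$$c|\mathfrak m|\le\liminf_{t\to\infty}t^{d/4}\|h(t)\|_{\mathcal X}\le\limsup_{t\to\infty}t^{d/4}\|h(t)\|_{\mathcal X}\le C|\mathfrak m|.$$

(c) Suppose the coefficients are $\mathbb Z^{1+d}$-periodic in $(t,x)$, for instance constant. Then there is a positive definite matrix $\Sigma$, independent of $h_0$, such that the fundamental solution $G_t(x)$ of $\partial_t-\Sigma:\nabla^2$ satisfies
$$\|h(t)-\mathfrak mG_t\|_1+t^{d/4}\|h(t)-\mathfrak mG_t\|_{\mathcal X}\to0.$$

By (1) and the density of bounded compactly supported data, (c) extends to all data and norms in (1). So it turns the main theorem of [BDMMS] into an exact asymptotic formula. It also answers the question of [CMT] for the classes (S) and (FP). Unlike [CMT], it gives no rate and does not cover heavy tails. We do not treat polynomial weights for (FP) with variable $A$.

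**The form of the bounds.**

1. Velocity terms are needed on both sides of Theorem 2(b). For $A=I$, $\tau$ large and $D+|v|+|w|\le e^{\tau/4}$, the explicit kernel is comparable to $\tau^{-d/2}\exp(-|x-y-v-w|^2/(4\tau-8))$. In particular, a velocity-free upper bound, as stated in [Ga], cannot be uniform in $(v,w)$ in our normalisation.
2. The exponent $\beta/(1+\beta)$ is optimal. Take $\sigma=1$, $M\propto e^{-|v|^\beta}$, an initial velocity of law $\mu$, and $1\le D^\theta\le\tau$. With probability at least $e^{-CD^\theta}$, the first flight has $v_1\ge D^{1-\theta}$ and lasts at least $D^\theta$. The remaining displacement is symmetric.
3. For bounded velocities, the restriction $D\le c\tau$ is forced by finite propagation speed.

The key step is Lemma 4, an expansion of positivity that is uniform over all large diffusive scales and uses no hypoellipticity.

## 2. Preliminaries

In case (S) put $\mathcal V=L^2(\mu)$ and $[h]=\|h-\bar h\|_{L^2(\mu)}$. In case (FP) put $\mathcal V=H^1(\mu)$ and $[h]=\|\nabla_vh\|_{L^2(\mu)}$. The form $\mathcal E(h,\varphi)=-\int\varphi\,Lh\,d\mu$ satisfies
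$$\mathcal E(h,h)\ge c[h]^2,\qquad|\mathcal E(h,\varphi)|\le C[h][\varphi],\qquad\|h-\bar h\|_{L^2(\mu)}\le C[h].$$

We use the standard weak theory (compare [AAMN]). For data in $L^2(m)$, the Duhamel series or Lions' theorem gives a solution in $L^2_{t,x}\mathcal V$ on bounded time intervals. Mollification in $(t,x)$ and cutoff in $v$ commute with $T$ and converge strongly in $L^2\mathcal V$ and $L^2\mathcal V'$. This gives continuity in $L^2(m)$, uniqueness, duality, and the chain rule
$$\frac d{dt}\int\Phi(h)\zeta\,dm=\int\Phi(h)\,T\zeta\,dm-\int\mathcal E(h,\Phi'(h)\zeta)\,dx.\tag{6}$$
Here $\Phi\in C^2$, $\Phi''$ is bounded and $\Phi(0)=\Phi'(0)=0$. Either $\zeta=1$, or $h$ is bounded and $\zeta$ is bounded and Lipschitz with $\nabla_x\zeta=0$ for large $|x|$. The condition on $\Phi$ at $0$ is unnecessary if $\zeta$ has bounded support in $x$.

Convex choices of $\Phi$ show that $P_{s,t}$ is positive and contracts every $L^p(m)$. It conserves mass: for bounded integrable $h$, the flux through a cutoff at radius $R$ tends to zero, as one sees by splitting at $|v|=\sqrt R$.

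The adjoint $P^*_{s,t}$ solves $(T+L^*)u=0$. After the change $(t,x)\mapsto(-t,-x)$, this equation is in our class. **Every estimate below therefore also holds for $P^*$.**

Fix a bounded Lipschitz map $\psi:\mathbb R^d\to\mathbb R^d$ with $\bar\psi=0$ and $\overline{\psi\otimes v}=I$. To construct it, truncate $v$, subtract the mean and multiply by a matrix. If $Tg=Lg+\mathcal I$, set
$$\rho=\bar g,\quad j=\overline{vg},\quad q=\overline{\psi g},\quad S=\overline{\psi\otimes v\,(g-\rho)},\quad F=-\mathcal E(g,\psi).$$
Then
$$\partial_t\rho+\operatorname{div}j=\overline{\mathcal I},\qquad\partial_tq+\nabla\rho+\operatorname{div}S=F+\overline{\psi\mathcal I},\qquad|j|+|q|+|S|+|F|\le C[g].\tag{7}$$

## 3. Upper bounds

The first lemma is the argument of [DMS, BDMMS].

**Lemma 1.** $\|P_{s,t}h_0\|_2\le C(1+\tau)^{-d/4}\|h_0\|_1+Ce^{-c\tau}\|h_0\|_2$.

*Proof.* Take $s=0$ and use (7) with $g=h$, $\mathcal I=0$. Let $u=(1-\Delta)^{-1}\rho$ and
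$$Y_1^2=\int[h]^2dx,\qquad Y_2^2=\|\nabla u\|_2^2+\|\nabla^2u\|_2^2=\int\frac{|\xi|^2}{1+|\xi|^2}|\hat\rho|^2\frac{d\xi}{(2\pi)^d}.$$
By (7),
$$\frac d{dt}\langle q,\nabla u\rangle=-Y_2^2+\langle S,\nabla^2u\rangle+\langle F,\nabla u\rangle-\langle q,\nabla(1-\Delta)^{-1}\operatorname{div}j\rangle\le-\tfrac12Y_2^2+CY_1^2.$$
For small $\epsilon$, the functional $H=\|h\|_2^2+\epsilon\langle q,\nabla u\rangle$ is therefore comparable to $\|h\|_2^2$, and
$$H'\le-c(Y_1^2+Y_2^2).\tag{8}$$

Let $N=\|h_0\|_1$, so that $|\hat\rho|\le N$. Splitting at $|\xi|=\lambda\le1$ gives $H\le C\lambda^{-2}(Y_1^2+Y_2^2)+C\lambda^dN^2$. With $\lambda^d=\min\{1,cH/N^2\}$ we get
$$H'\le-cH\min\{1,(H/N^2)^{2/d}\}.$$
If $H(t/2)>N^2$, then $H(t)\le e^{-ct/2}H(0)$. Otherwise, integration on $[t/2,t]$ gives $H(t)\le CN^2(1+t)^{-d/2}$. ∎

Next is a Davies-type estimate [Da], with an error term due to large velocities.

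**Lemma 2.** Let $|h_0|\le1$ be supported in $\{|x|\le R\}$, and let $\ell\ge1$, $\tau>0$. Then
$$\|1_{|x|>R+\ell}P_{s,t}h_0\|_2\le e^{-c\Psi(\ell,\tau)}\|h_0\|_2+C(R+\ell)^{d/2}e^{-c\ell^\theta}.$$
In the Maxwellian case the last term is absent, and $h_0\in L^2$ need not be bounded.

*Proof.* Let $w(x)=\exp(-2\alpha\min\{\ell,(R+\ell-|x|)_+\})$ and $E=\int h^2w\,dm$. By (6),
$$E'\le\int w\big(2\alpha1_{|x|\le R+\ell}\,|\overline{vh^2}|-c[h]^2\big)dx.$$
Since $\overline{vh^2}=2\bar h\,\overline{v(h-\bar h)}+\overline{v(h-\bar h)^2}$ and $|h|\le1$, for every $N>0$ we have
$$|\overline{vh^2}|\le C|\bar h|[h]+CN[h]^2+Ce^{-cN^\beta}.$$
Take $\alpha\le1$ and $N=c_1/\alpha$ with $c_1$ small. Young's inequality gives $E'\le C\alpha^2\big(E+(R+\ell)^de^{-c\alpha^{-\beta}}\big)$. Hence
$$E(t)\le e^{C\alpha^2\tau}\big(e^{-2\alpha\ell}\|h_0\|_2^2+(R+\ell)^de^{-c\alpha^{-\beta}}\big).$$
Choose $\alpha=\epsilon\Psi(\ell,\tau)/\ell$ with $\epsilon$ small. Then $\alpha^2\tau\le\epsilon^2\Psi\le\epsilon^2\ell^\theta$. If $\theta=\beta/(1+\beta)$, we also have $\alpha\le1$ and $\alpha^{-\beta}\ge\ell^\theta$, and the claim follows.

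If $\mu$ has compact support and $\theta=1$, then $\alpha\le\epsilon$. So $N$ exceeds all speeds and there is no error term.

In the Maxwellian case, $\overline{vh^2}=2\overline{h\nabla_vh}$ gives $E'\le C\alpha^2E$ for every $\alpha$. Homogeneity and density then remove the bound on $h_0$. ∎

We combine these estimates by an iteration due to Grigor'yan [Gr].

**Lemma 3.** Let $|h_0|\le1$ be supported in $\{|x|\le r\}$. Suppose $\|h(u)\|_2\le B(1+u)^{-\gamma}$ for $0\le u\le t$, where $B\ge1$ and $0\le\gamma\le d$. Then, for all $R\ge0$,
$$\|1_{|x|>R}h(t)\|_2\le CB(1+t)^{-\gamma}e^{-c\Psi(R,1+t)}.\tag{9}$$
For $t,K\ge1$,
$$\|1_{|x|>K\sqrt t}\,h(t)\|_1\le\epsilon_KB\,t^{d/4-\gamma},\qquad\lim_{K\to\infty}\epsilon_K=0.\tag{10}$$
The constants depend on $r$, but not on $B,\gamma,t$. In the Maxwellian case $h_0$ need not be bounded.

*Proof.* We may assume $R\ge R_*\sqrt{1+t}$ with $R_*\ge2r$ large, since (9) is trivial otherwise. Then $R^{\theta/2}\ge(1+t)^{\theta/4}$, so a factor $e^{-cR^{\theta/2}}$ absorbs any fixed powers of $R$ and $1+t$.

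If $R^2/(1+t)\ge R^{\theta/2}$, then $\Psi(R,1+t)\ge R^{\theta/2}$. One application of Lemma 2, with both radii equal to $R/2$, proves (9).

Otherwise $t>1$. Let $t_i=2^{-i}t$ for $i\le n$, where $n$ is the first index with $t_n\le1$, and let $t_{n+1}=0$. Put
$$\ell_i=2^{-i/4}R/16,\qquad R_0=R,\qquad R_{i+1}=R_i-\ell_i\ge R/2.$$
Since $2^n\le2t\le2R^2$, we have $\ell_i\ge c\sqrt R\ge1$.

Let $I_i=\|1_{|x|>R_i}h(t_i)\|_2$, so that $I_{n+1}=0$. Split $h(t_{i+1})$ at $|x|=R_{i+1}$. Contraction for the outer part and Lemma 2 for the inner part give
$$I_i\le I_{i+1}+CB\,2^{i\gamma}t^{-\gamma}e^{-c2^{i/2}R^2/t}+CBR^{d/2}e^{-cR^{\theta/2}}.$$
Summing over $i$ gives $I_0\le CBt^{-\gamma}e^{-cR^2/t}+CBe^{-cR^{\theta/2}}$. This implies (9), because now $R^{\theta/2}\ge\Psi(R,1+t)$.

For (10), use Cauchy–Schwarz on dyadic annuli and $\Psi(\lambda\sqrt t,1+t)\ge\lambda^\theta/2$ for $\lambda\ge1$. ∎

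**Proof of (3).** Let $u=(s+t)/2$ and write $\langle P_{s,t}a,b\rangle=\langle P_{s,u}a,P^*_{u,t}b\rangle$. By Lemma 1, Lemma 3 applies to both factors with $\gamma=d/4$ and $B=C$. Every point is at distance at least $D/2$ from $x$ or from $y$. Split the integral accordingly and use Cauchy–Schwarz. ∎

In the Maxwellian case, the same proof gives
$$|\langle P_{s,t}a,b\rangle|\le C\tau^{-d/2}e^{-cD^2/\tau}\|a\|_2\|b\|_2\qquad(\tau\ge1)\tag{11}$$
for all $a,b\in L^2$ supported in $B_2(y)\times\mathbb R^d$ and $B_2(x)\times\mathbb R^d$ respectively.

## 4. Expansion of positivity at diffusive scales

The logarithmic transform goes back to [Na]; see [GI, DN] for its use at the kinetic scale. At a large diffusive scale $R$, the quadratic term it produces enters the equation for $\nabla\rho$ with an extra factor $1/R$. This is what makes the next proof work.

**Lemma 4.** For each $\eta\in(0,1)$ there are $\delta_\eta,R_\eta>0$ with the following property. If $R\ge R_\eta$, $E\subset B_R(x_0)\times\mathbb R^d$, $m(E)\ge\eta|B_R|$ and $\eta R^2\le\tau\le R^2$, then
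$$m\{(x,v):x\in B_{3R}(x_0),\ P_{s,t}1_E<\delta_\eta\}\le\eta|B_R|.$$

*Proof.* Take $s=0$, $x_0=0$ and $h(t)=P_{0,t}1_E$. For a small $\delta>0$ put
$$\ell=\log(1+1/\delta),\qquad g=\ell^{-1}\log(1+h/\delta)\in[0,1].$$
Then $g(0)=1_E$. By (6), $Tg=Lg+\mathcal I$, where
$$\mathcal I=\ell A\nabla_vg\cdot\nabla_vg\quad\text{or}\quad\mathcal I=\ell^{-1}\int\sigma\big(e^{\ell(g(v')-g(v))}-1-\ell(g(v')-g(v))\big)d\mu(v').$$
In both cases $\mathcal I\ge0$ and $\overline{\mathcal I}\ge\Lambda^{-1}\ell[g]^2$. In case (S), this follows from $\sigma\ge\Lambda^{-1}$, symmetrisation, and $\cosh z-1\ge z^2/2$.

Put $\varepsilon=1/R$. From now on, measure time in units of $R^2$ and space in units of $R$. With $\iota=\varepsilon^{-2}\overline{\mathcal I}$, the system (7) becomes
$$\partial_t\rho=-\operatorname{div}(j/\varepsilon)+\iota,\qquad\nabla\rho=-\partial_t(\varepsilon q)-\operatorname{div}S+W,\tag{12}$$
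where $W=\varepsilon^{-1}(F+\overline{\psi\mathcal I})$. Since $\psi$ is bounded,
$$[g]+|j|+|q|+|S|\le C\varepsilon\sqrt{\iota/\ell},\qquad|W|\le C\sqrt{\iota/\ell}+C\varepsilon\iota.\tag{13}$$

*Step 1: local averages almost increase.* For $\chi\in C_c^\infty(\mathbb R^d)$, (12), (13) and Young's inequality give
$$\frac d{dt}\int\chi^2\rho\,dx\ge\frac12\int\chi^2\iota\,dx-\frac C\ell\int|\nabla\chi|^2dx.\tag{14}$$
As $0\le\rho\le1$, this implies $\|\iota\|_{L^1(Q)}\le C$ on $Q=(0,1)\times B_5$.

Now fix $\chi$ with $1_{B_3}\le\chi\le1_{B_4}$, and set $a(t)=\int\chi^2\rho\big/\int\chi^2$. For $\ell$ large in terms of $\eta$, (14) gives $a(t)\ge c\eta$ on $[0,1]$.

*Step 2: the spatial oscillation is small.* By (12) and (13), on $Q$ we have $\nabla_{t,x}\rho=\operatorname{div}_{t,x}U+(\iota,W)$, with
$$\|U\|_{L^2(Q)}\le C\ell^{-1/2},\qquad\|W\|_{L^1(Q)}\le C(\ell^{-1/2}+\varepsilon).$$

Let $\varphi_\lambda$ be a radial mollifier on $\mathbb R^{1+d}$ of radius $\lambda<\eta/4$. Let $\mathcal N$ be the fundamental solution of $\Delta_{t,x}$, and put $\mathbf k=\nabla_{t,x}(\mathcal N-\mathcal N*\varphi_\lambda)$. By Newton's theorem, $\mathbf k$ is supported in the ball of radius $\lambda$. Also $\|\mathbf k\|_{L^1}\le C\lambda$, and each first derivative of $\mathbf k$ has Fourier transform bounded by $2$. Finally,
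$$\rho-\rho*\varphi_\lambda=\sum_i\mathbf k_i*\partial_i\rho.$$
On $Q'=(\eta/4,\eta/2)\times B_4$ we therefore have
$$\|\rho-\rho*\varphi_\lambda\|_{L^1(Q')}\le C(\ell^{-1/2}+\lambda),\qquad\|\nabla_x(\rho*\varphi_\lambda)\|_{L^1(Q')}\le C(\lambda^{-1}\ell^{-1/2}+\varepsilon).$$
The second bound uses only the second equation of (12).

Choose $\lambda=\ell^{-1/4}$. The $L^1$ Poincaré inequality on $B_4$ and the bound on $[g]$ give
$$\int_{Q'}\int|g-a(t)|\,d\mu\,dx\,dt\le C(\ell^{-1/4}+\varepsilon).$$
Where $h<\delta$, we have $g<\ell^{-1}\log2\le a(t)/2$ for large $\ell$. So at some time $t_1\in(\eta/4,\eta/2)$,
$$m\{x\in B_4,\ h(t_1)<\delta\}\le e_1:=C\eta^{-2}(\ell^{-1/4}+\varepsilon).$$

*Step 3: propagation to later times.* Let $E_1=\{x\in B_4,\ h(t_1)\ge\delta\}$, and let $\tilde h$ be the solution equal to $1_{E_1}$ at time $t_1$. Then $h\ge\delta\tilde h$ afterwards. Apply (14) to $\tilde g=\ell^{-1}\log(1+\tilde h/\delta)$. For $t_1\le t\le1$,
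$$\int\chi^2(1-\tilde g(t))\,dm\le e_1+C/\ell.$$
Where $h<\delta^2$, we have $\tilde h<\delta$ and so $\tilde g\le1/2$. Hence
$$m\{x\in B_3,\ h(t)<\delta^2\}\le2e_1+C/\ell.$$
This is at most $\eta|B_1|$ once $\ell$ and $R$ are large. Take $\delta_\eta=\delta^2$. ∎

Say that $h\ge\lambda$ *on most of* a ball $B$ if $m\{x\in B,\ h<\lambda\}\le|B|/4$.

**Lemma 5.** Let $K_0\ge1$, $N>0$ and $h\ge0$, with
$$\int_{B_R(x_0)\times\mathbb R^d}h\,dm\ge N,\qquad\|h\|_2\le K_0NR^{-d/2}.$$
If $R\ge C$ and $R^2/K_0\le\tau\le R^2$, then $P_{s,t}h\ge cNR^{-d}$ on most of each ball $B\subset B_{3R}(x_0)$ of radius at least $R/K_0$. The constants depend on $K_0$.

*Proof.* The set $E=\{x\in B_R(x_0),\ h\ge N/(2|B_R|)\}$ satisfies $N/2\le\|h\|_2\,m(E)^{1/2}$. So $m(E)\ge R^d/(4K_0^2)$. Apply Lemma 4 with $\eta$ small in terms of $K_0$. ∎

**Proof of (4).** We use the chaining argument of [FS], in measure. Let $n=\lceil3+9D^2/\tau\rceil$ and $u=\tau/n$. The conditions $\tau\ge C$ and $D\le c\tau$ make $u$ as large as we need.

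By Lemma 1 and (10), $P_{s,s+u/2}a$ has $L^2$ norm at most $Cu^{-d/4}$. It has mass at least $1/(2r)$ over $B_{K\sqrt u}(y)$, for a fixed $K$. By Lemma 5, $P_{s,s+u}a\ge cu^{-d/2}$ on most of $B_{\sqrt u}(y)$. Likewise $P^*_{t-u,t}b\ge cu^{-d/2}$ on most of $B_{\sqrt u}(x)$.

Since $(n-2)\sqrt u\ge\sqrt{n\tau}/3\ge D$, we can join $y$ to $x$ in $n-2$ steps of length at most $\sqrt u$. Apply Lemma 4 at each step, with $\eta=1/4$ and $R=\sqrt u$. This gives $P_{s,t-u}a\ge c\,\delta_{1/4}^{\,n}u^{-d/2}$ on most of $B_{\sqrt u}(x)$.

The two good sets over this ball intersect in measure at least $|B_{\sqrt u}|/2$. Hence
$$\langle P_{s,t}a,b\rangle\ge c\,\delta_{1/4}^{\,n}u^{-d/2}\ge c\,\tau^{-d/2}e^{-CD^2/\tau}.\qquad∎$$

## 5. Proof of Theorem 2

The equation reads $Th=\operatorname{div}_v(A\nabla_vh)+\mathbf b\cdot\nabla_vh$, with $\mathbf b=A\nabla\log M$. Define
$$Q_r(t_0,x_0,v_0)=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}.$$
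We use the following results of [GIMV], in rescaled form. Let $h$ be a weak solution in this cylinder, with $r|\mathbf b|\le\Lambda'$ there.

- $h$ satisfies interior Hölder estimates, and $|h(t_0,x_0,v_0)|\le Cr^{-2d-1}\|h\|_{L^2(Q_r;\,dt\,dx\,dv)}$.
- (Harnack) If $h\ge0$, then $\sup_{Q^-}h\le C\inf_{Q^+}h$, where $Q^+=Q_{\omega r}(t_0,x_0,v_0)$ and $Q^-=Q_{\omega r}(t_0-\Delta r^2,x_0-\Delta r^2v_0,v_0)$.

The constants $C$ and $\omega,\Delta\in(0,1)$ depend only on $d,\Lambda,\Lambda'$.

Write $z=(x,v)$. The maps $h\mapsto P_{u,t}h(z)$ and $h\mapsto P^*_{s,u}h(z')$ are bounded positive functionals on $L^2(m)$. The scalar product of their representatives defines the kernel $\Gamma(t,z;s,z')$. It is a continuous solution of (2) in $(t,z)$ and of the adjoint equation in $(s,z')$. It satisfies the Chapman–Kolmogorov identity and has mass one in each of $z,z'$.

**(a)** Apply Harnack's inequality with $r=1$ in both sets of variables. Putting the given point at the top centre of $Q^+$ bounds $\Gamma$ from below by a multiple of its average over $Q^-$. Putting it at the top centre of $Q^-$ bounds $\Gamma$ from above by a multiple of its average over $Q^+$.

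The resulting double averages are comparable to averages of $\langle P_{s',t'}a,b\rangle$ with $|s'-s|,|t'-t|\le1$. Here $a,b$ are indicators of time slices of the cylinders, and belong to $\mathcal A_{r}(y)$, $\mathcal A_r(x)$ for some $r=r(K)$. Theorem 1 gives (a).

**(b)** *Step 1: a crude upper bound.* The local bound with $r=1/(2\langle v\rangle)$ gives
$$|h(t,z)|\le C\langle v\rangle^{2d}e^{|v|^2/4}\sup_{t-1/4\le t'\le t}\|1_{O_z}h(t')\|_2,\tag{15}$$
where $O_z=\{|x'-x|\le1,\ \big||v'|^2-|v|^2\big|\le2\}$. By (11), (15) and duality, we get an $L^2$ bound for $\Gamma(t,z;s',\cdot)$ over $B_2(y)$. Applying (15) to the adjoint equation then gives, for $\tau\ge2$,
$$\Gamma\le C\tau^{-d/2}e^{-cD^2/\tau}\langle v\rangle^{2d}\langle w\rangle^{2d}e^{(|v|^2+|w|^2)/4}.\tag{16}$$

*Step 2: an exponential moment.* Fix $x$ and $\alpha\ge0$. For $0\le t\le1$ let
$$W(t,x',v')=\exp\big(-(\alpha+1)|x'-x|+\epsilon(t-\tfrac12)|v'|^2\big).$$
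Let $h$ have bounded compactly supported initial data, and put $u=hW$. Use (6) with $\zeta=W^2$, first truncating $|x'-x|$ and $|v'|^2$ in $W$. This gives
$$\frac12\frac d{dt}\|u\|_2^2\le\int\big((\epsilon+\Lambda\epsilon^2)|v'|^2+(\alpha+1)|v'|\big)u^2dm-\Lambda^{-1}\|\nabla_vu\|_2^2.$$
Gaussian integration by parts gives $\int|v'|^2u^2d\mu\le4\int|\nabla_vu|^2d\mu+2d\int u^2d\mu$. So for a small fixed $\epsilon$, the right side is at most $C(1+\alpha^2)\|u\|_2^2$. Apply Gronwall's lemma and remove the truncation.

Put $a_0=(1+\epsilon)/4$ and $\lambda=1/(1+\epsilon)$. Let $h(0)$ increase to $e^{\alpha|x'-x|+a_0|v'|^2}$. Then $\|u(0)\|_2\le C$. Also $W\ge ce^{-\alpha+\epsilon|v|^2/4}$ on $O_z$ for $t\ge3/4$. By (15), on any unit time interval,
$$\int\Gamma(t,z;t-1,z')\,e^{\alpha|x'-x|+a_0|v'|^2}dm(z')\le e^{C(1+\alpha^2)+\lambda a_0|v|^2}.$$

Replace $\alpha$ by $\alpha\lambda^{-i}$ and apply Jensen's inequality with exponent $\lambda^i$:
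$$\int\Gamma(t,z;t-1,z')\,e^{\alpha|x'-x|+\lambda^ia_0|v'|^2}dm(z')\le e^{C(\lambda^i+\alpha^2\lambda^{-i})+\lambda^{i+1}a_0|v|^2}.$$
Let $n$ be the least integer with $\lambda^{-n}\ge\tau$; for large $\tau$ we have $n\le\tau/4$. Composing these bounds for $i=0,\dots,n-1$ gives
$$\int\Gamma(t,z;t-n,z')\,e^{\alpha|x'-x|+a_0|v'|^2}dm(z')\le Ce^{C\alpha^2\tau+|v|^2/\tau}.\tag{17}$$

*Step 3: the upper bound.* By Chapman–Kolmogorov,
$$\Gamma=\iint\Gamma(t,z;t-n,z')\,\Gamma(t-n,z';s+n,z'')\,\Gamma(s+n,z'';s,y,w)\,dm(z')\,dm(z'').\tag{18}$$
Since $a_0>1/4$, (16) bounds the middle factor by
$$C\tau^{-d/2}e^{C\alpha^2\tau-\alpha D}\,e^{\alpha|x'-x|+a_0|v'|^2}\,e^{\alpha|x''-y|+a_0|v''|^2}.$$
Use (17) and its adjoint version, and take $\alpha=cD/\tau$ with $c$ small.

*Step 4: a crude lower bound.* We use a Harnack chain, as in [LPP]. A nonnegative solution on $(t_0-2,t_0]$ satisfies
$$h(t_0,x_0,v_0)\ge e^{-CV^2}h(t_0-1,x_1,v_1),\qquad V=1+|x_0-x_1|+|v_0|+|v_1|.\tag{19}$$
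Indeed, join the two points by a curve $(t,X(t),\dot X(t))$ with $X$ cubic, so that $|\dot X|+|\ddot X|\le CV$. Divide the time interval into $\lceil C_1V^2\rceil$ equal steps, and define $r$ so that their length is $\Delta r^2$. For $C_1$ large, $rV$ is small. Then $r|\mathbf b|\le\Lambda$ on each cylinder $Q_r$ based on the curve. The preceding point of the curve differs from the top centre of $Q^-$ by $O(Vr^2)$ in velocity and $O(Vr^4)$ in position, so it lies in $Q^-$. This proves (19).

We claim that for large $\tau$ and all arguments,
$$\Gamma\ge c\,\tau^{-d/2}e^{-C(D^2/\tau+|v|^2+|w|^2)}.\tag{20}$$
Using (19) at both ends reduces this to $v=w=0$. If $D\le c\tau$, apply (a). Otherwise use (19) on $\lfloor\tau/2\rfloor$ equal steps from $x$ to $y$, and then apply (a) on the diagonal. The steps cost a factor $e^{-C(\tau+D^2/\tau)}\ge e^{-C'D^2/\tau}$.

*Step 5: the lower bound.* Let $\Theta=1+(D^2+|v|^2+|w|^2)/\tau$, and take $\alpha=\sqrt{\Theta/\tau}$ in (17). By Markov's inequality, the first factor of (18) has mass at least $1/2$ on
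$$\{|x'-x|^2/\tau+|v'|^2\le C\Theta\}.$$
The same holds for the last factor, around $y$. On the product of these two sets, (20) bounds the middle factor from below by $c\tau^{-d/2}e^{-C\Theta}$. ∎

## 6. Proof of Theorem 3

*Step 1: smoothing by finitely many flights.* Let $\pi$ be the image of $1_{u>0}e^{-u/\Lambda}du\,d\mu(v)$ under $(u,v)\mapsto(u,uv)\in\mathbb R^{1+d}$. Then
$$|\hat\pi(\omega,\xi)|\le C\int(1+|\omega+v\cdot\xi|)^{-1}d\mu.$$
Let $N=|\omega|+|\xi|$ be large, and consider the set $\{|\omega+v\cdot\xi|\le N^{1/4}\}$. If $|\xi|\ge\sqrt N$, its measure is at most $CN^{-\kappa/4}$ by (5). If $|\xi|<\sqrt N$, it lies in $\{|v|\ge\sqrt N/2\}$. In both cases $|\hat\pi|\le CN^{-\kappa/4}$. So some power $\pi^{*n_0}$ has a bounded density $p_0$.

Splitting at $u=R^\theta$, or at $u=cR$ for compact support, gives $\pi\{|Z|>R\}\le Ce^{-cR^\theta}$. With $n=2n_0$, the density $p$ of $\pi^{*n}$ therefore satisfies
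$$p(Z)\le2\|p_0\|_\infty\,\pi^{*n_0}\{|Z'|\ge|Z|/2\}\le Ce^{-c|Z|^\theta}.\tag{21}$$

*Step 2: factorisation*, in the spirit of [GMM]. Let $\mathcal Kh=\int\sigma h(v')\,d\mu(v')$, and let $U$ be the propagator of transport damped at the rate $\mathcal K1\in[\Lambda^{-1},\Lambda]$. With $*$ denoting the Duhamel integral, $P=\sum_{i\ge0}(U\mathcal K*)^iU$. The $i$-th term has norm at most $e^{-\tau/\Lambda}(\Lambda\tau)^i/i!$ on every $L^p(m)$.

Let $P^{\rm sing}$ be the sum over $i<2n+2$. The remainder is
$$P^{\rm reg}=(U\mathcal K*)^{n+1}P(*\mathcal KU)^{n+1}.$$
For $h\ge0$ we have $\mathcal Kh\le\Lambda\bar h$. Averaging in $v$, transporting with damping $e^{-u/\Lambda}$, and averaging again amounts to space-time convolution with $\pi$. Put
$$p_v(u,\xi)=\int_0^ue^{-u_1/\Lambda}p(u-u_1,\xi-u_1v)\,du_1.$$
By positivity, $P^{\rm reg}$ has a kernel, and
$$\Gamma\le C\iint_{u,u'>0,\ u+u'<\tau}\big\langle P_{s+u,t-u'}\,p_w(u,\cdot-y),\ p_v(u',x-\cdot)\big\rangle\,du\,du'.\tag{22}$$
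Since also $\mathcal Kh\ge\Lambda^{-1}\bar h$ and $\mathcal K1\le\Lambda$, the reverse inequality holds with $c$ in place of $C$ and a factor $e^{-\Lambda(u+u')}$ in the integral.

*Step 3: the upper bound.* For $i\in\mathbb Z^d$, let $p_v^*(u,i)$ be the supremum of $p_v(u,\cdot)$ on $i+[0,1)^d$. Using (21) and splitting at $u_1(1+|v|)=R/2$, we get for $R\ge0$
$$\int_0^\infty(1+u)^{d/2}\sum_{|i|\ge R}p_v^*(u,i)\,du\le Ce^{-c\min\{R^\theta,\ R/(1+|v|)\}}.\tag{23}$$
Decompose both functions in (22) over unit cubes. Apply (3) to each pair of cubes, and use
$$1+\tau\le(1+\tau-u-u')(1+u)(1+u').$$
Pairs with $|i|,|i'|<D/4$ contribute at most $C(1+\tau)^{-d/2}e^{-c\Psi(D,1+\tau)}$. The other pairs are controlled by (23) with $R=D/4$.

*Step 4: the lower bound.* Since $p\ne0$, there are $r\ge1$ and a set $J\subset[0,r]$ of positive measure such that $p(u,\cdot)$ dominates an element of $\mathcal A_r(0)$ for each $u\in J$.

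In the reverse form of (22), keep only $u_1,u_1'\in[0,1]$ and $u-u_1,\,u'-u_1'\in J$. We obtain test functions centred at $y+u_1w$ and $x-u_1'v$. These points are at distance at most $D+|v|+|w|$, and (4) gives the result. ∎

## 7. Proof of Theorem 4

**(a)** We use Nash's overlap idea [Na]. The datum is a finite linear combination of zero-mass data bounded by $1$ and supported over unit balls. So assume $|h_0|\le1$, with support over $B_1$. The function $N(t)=\|h(t)\|_1$ is nonincreasing.

*Claim.* There are $t_*,\lambda>1$ and $\eta\in(0,1/2)$, independent of $B\ge1$ and $\alpha\in(0,1/2]$, with the following property. If $t\ge t_*$ and $N(u)\le B(1+u)^{-\alpha}$ on $[0,t]$, then
$$N(\lambda t)\le(1-\eta)N_*,\qquad N_*:=B(1+t)^{-\alpha}.$$

To prove this, we may assume $N(t)\ge N_*/2$. Lemma 1 on $[u/2,u]$ gives
$$\|h(u)\|_2\le CB(1+u)^{-d/4-\alpha}\qquad(u\le t).\tag{24}$$
By (10), the $L^1$ norm of $h(t)$ outside $B_R$ is at most $N_*/8$, where $R=K\sqrt t$ with $K$ fixed.

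The positive and negative parts $h_\pm(t)$ have equal mass. So each has mass at least $N_*/8$ over $B_R$, and $L^2$ norm at most $CN_*R^{-d/2}$. By Lemma 5, both functions $g_\pm=P_{t,t+R^2}h_\pm(t)$ are at least $cN_*R^{-d}$ on most of $B_R$. Hence
$$N(t+R^2)=N(t)-2\int\min(g_+,g_-)\,dm\le(1-\eta)N_*.$$
This proves the claim with $\lambda=1+K^2$.

Choose $\alpha$ with $\lambda^{-\alpha}\ge1-\eta$. Then choose $B$ so that $N(u)\le B(1+u)^{-\alpha}$ on $[0,\lambda t_*]$. If this bound holds on $[0,t_1]$ with $t_1\ge\lambda t_*$, the claim extends it to $[0,\lambda t_1]$. It therefore holds for all times, and so does (24).

**(b)** We first show that
$$\|P_{s,t}h\|_{\mathcal X}\le C(1+\tau)^{-d/4}\|h\|_1+Ce^{-c\tau}\|h\|_{\mathcal X}.\tag{25}$$
For $\mathcal X=L^2(m)$ this is Lemma 1. In the other case, $\|\cdot\|_{\mathcal X}\le C\|\cdot\|_2$. Theorem 3 and interpolation give $\|P^{\rm reg}\|_{L^1\to L^2}\le C(1+\tau)^{-d/4}$. Since $k>d$, the operator $\mathcal K$ is bounded on $\mathcal X$, so $\|P^{\rm sing}\|_{\mathcal X\to\mathcal X}\le Ce^{-c\tau}$. This proves (25).

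Let $a=1_{B_1}(x)/|B_1|$ and $h_1=h_0-\mathfrak ma$. By (a), density and contraction, $\|P_{0,t}h_1\|_1\to0$. Then (25) on $[t/2,t]$ gives $t^{d/4}\|P_{0,t}h_1\|_{\mathcal X}\to0$. So it suffices to prove the rest of (b), and (c), for $h_0=a$.

The upper bound in (b) is (25). The lower bound follows from (10) and Cauchy–Schwarz:
$$\tfrac12\le\int_{|x|\le K\sqrt t}P_{0,t}a\,dm\le Ct^{d/4}\|P_{0,t}a\|_{\mathcal X}.$$

**(c)** We may take $h_0=a$ and $\mathcal X=L^2(m)$. Put
$$h_\varepsilon(t,x,v)=\varepsilon^{-d}h(t/\varepsilon^2,x/\varepsilon,v),\qquad\rho_\varepsilon=\bar h_\varepsilon,$$
and let $J\subset(0,\infty)$ be a compact interval.

*Compactness.* By Lemmas 1 and 3, for $t\in J$ the functions $h_\varepsilon(t)$ are bounded in $L^2$ and have uniformly small spatial tails in $L^1$. By (8),
$$\|[h_\varepsilon]\|_{L^2(J\times\mathbb R^d)}\le C_J\varepsilon,\qquad\int_J\int_{|\xi|>R}|\hat\rho_\varepsilon|^2d\xi\,dt\le C_J(R^{-2}+\varepsilon^2).\tag{26}$$
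By (7), $\partial_t\rho_\varepsilon$ is bounded in $L^2(J;H^{-1})$. So along a subsequence, $\rho_\varepsilon(t)\rightharpoonup\rho(t)$ in $L^2$ for every $t>0$. By tightness, the Fourier transforms converge pointwise, and they are bounded by $1$. With (26), this gives $h_\varepsilon\to\rho$ in $L^2(J;L^2(m))$. By (10), $\rho(t)$ is a probability density that tends to $\delta_0$ as $t\to0$.

*The limit.* We use the classical corrector method [BLP]. On $\mathbb T^d\times\mathbb R^d$, the proof of (8) gives exponential decay of zero-mass solutions, because there $Y_2\ge c\|\rho\|_2$. With the adjoint propagator on the torus, define
$$\chi(s)=\int_s^\infty P^*_{s,t}v\,dt.$$
This function is periodic in $(s,x)$, lies in $C_sL^2\cap L^2_{\rm loc}\mathcal V$, and solves $(T+L^*)\chi=-v$. Let $\chi_\varepsilon=\chi(t/\varepsilon^2,x/\varepsilon,v)$. For $\phi\in C_c^\infty(\mathbb R^d)$, duality gives
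$$\frac d{dt}\int h_\varepsilon(\phi+\varepsilon\chi_\varepsilon\cdot\nabla\phi)\,dm=\int h_\varepsilon\,(v\otimes\chi_\varepsilon):\nabla^2\phi\,dm.$$

Split at $|v|=\varepsilon^{-1/2}$, and use (26) and $|h_\varepsilon|\le C\varepsilon^{-d}$. This shows that $|v|(h_\varepsilon-\rho_\varepsilon)\to0$ in $L^2(dt\,dm)$ over $J\times\operatorname{supp}\phi$. So we may replace $h_\varepsilon$ by $\rho_\varepsilon$ on the right.

The periodic matrix $\overline{v\otimes\chi_\varepsilon}$ converges weakly in $L^2_{\rm loc}$ to its mean. Let $\Sigma$ be the symmetric part of that mean. In the limit, $\partial_t\rho=\Sigma:\nabla^2\rho$, so $\hat\rho(t,\xi)=e^{-t\Sigma\xi\cdot\xi}$. Since $\rho(t)\in L^2$, the matrix $\Sigma$ is positive definite. Thus $\rho(t)=G_t$, and the whole family converges.

*Convergence at a fixed time.* The functions $t\mapsto\|h_\varepsilon(t)\|_2$ are monotone and converge in $L^2(J)$ to the continuous function $\|G_t\|_2$, for every $J$. So they converge at $t=1$. Together with $\rho_\varepsilon(1)\rightharpoonup G_1$, this gives $h_\varepsilon(1)\to G_1$ in $L^2(m)$. Tightness gives convergence in $L^1(m)$ as well. Setting $t=\varepsilon^{-2}$ proves (c). ∎
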